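\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\vep}{\varepsilon}
\newcommand{\NAV}{\operatorname{NAV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Asymptotic velocity for four bodies in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic velocity of a solution of the $n$-body problem is the limit of $q(t)/t$. Four bodies can accelerate without bound, so this limit need not exist. Knauf showed that such motion is improbable in dimension three and higher. He left open the plane, where his phase space integral diverges logarithmically.

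We settle the planar case for gravitational and electrostatic forces. For all masses and couplings, asymptotic velocities exist almost everywhere on {\em every} common level set of energy and angular momentum. The divergence is removed by an integrability theorem for the sensitivity of three-body scattering to external forces.
\end{abstract}

\section{Introduction}

Consider four particles with masses $m_i>0$ and positions $q_i\in\bR^2$, in the center of mass frame. Their energy and angular momentum are
\begin{equation}\label{Ham}
H=\sum_{i=1}^4\tfrac12m_i|\dot q_i|^2-\sum_{i<j}\frac{\kappa_{ij}}{|q_i-q_j|}
\qquad\mbox{and}\qquad L=\sum_{i=1}^4m_i\,q_i\wedge\dot q_i .
\end{equation}
The couplings $\kappa_{ij}\in\bR$ are arbitrary, and $\kappa_{ij}=m_im_j$ gives celestial mechanics. We denote the collision-free phase space by $P$, the flow by $\Phi_t$, and the escape time of $x\in P$ by $T(x)\in(0,\infty]$. The {\em asymptotic velocity} of $x$ is
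\[
\overline v^+(x):=\lim_{t\nearrow T(x)}\frac{q(t,x)}t ,
\]
and $\NAV\subseteq P$ is the Borel set on which this limit does not exist. It consists of the non-collision singularities ($T<\infty$) and the superhyperbolic motions ($T=\infty$).

For bounded long-range potentials and any number of particles the corresponding set is empty \cite{De}. For gravitation, Marchal and Saari \cite{MS} isolated superhyperbolic motion as the only alternative to the behavior $q(t)=\overline v^+t+\cO(t^{2/3})$ of a global solution. Saari and Xia \cite{SX} found it for four bodies on a line, with regularized collisions. In the plane, four bodies have non-collision singularities \cite{Xu,GHX} as well as collision-free superhyperbolic motions \cite{HX}.

Saari \cite{Sa} proved that non-collision singularities of four bodies are improbable. Fleischer \cite{Fl} treated more general potentials, and Quaschner \cite{Qu} treated four-body subsystems of larger systems. These results concern finite escape times. For infinite escape times, Knauf \cite{Kn} showed that $\NAV$ is a null set in every energy surface if the dimension is $d\ge3$. In \cite[Remark 5.5]{Kn} he observed that his integral diverges for $d=2$ and suggested that the statement should still hold. So the open case was the one in which the collision-free examples just mentioned live.

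Let $\Sigma_{E,\ell}$ be the set of regular points of $(H,L)$ with $H=E$ and $L=\ell$, and let $\sigma_{E,\ell}$ be its Liouville measure. The critical points are relative equilibria and do not belong to $\NAV$.

\begin{main}
For four bodies in the plane, all masses $m_i>0$, all couplings $\kappa_{ij}\in\bR$ and all $(E,\ell)\in\bR^2$,
\[
\sigma_{E,\ell}(\NAV\cap\,\Sigma_{E,\ell})=0 .
\]
\end{main}

By Fubini's theorem, $\NAV$ is then a null set in every energy surface and in $P$. Together with \cite{Kn}, this gives almost sure existence of asymptotic velocities for four gravitating or charged bodies in every dimension $d\ge2$. The statement for a prescribed level, such as $\ell=0$, cannot be recovered from the one for energy surfaces by scaling, since scaling preserves $E\ell^2$. The theorem does not reach five or more bodies (see Remark \ref{rem:five}), and among the potentials of \cite{Kn} it covers only those in \eqref{Ham}.

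The plane is critical for the following reason. Along an orbit in $\NAV$, a tight triple breaks up again and again, and one fragment has to hit the fourth body. If that body has distance $R$ and speed at least $V$, the flux of such events is of order $V^{-3}\,dR/R$. So every dyadic range of $R$ contributes the same amount. One cannot confine attention to a single range, because a triple may stay together for an arbitrarily long time. During that time its motion may be chaotic, and the pull of the fourth body may decide in which direction it breaks up.

We make no attempt to describe that motion. Instead we assign to every breakup a number $\beta$ such that external forces smaller than $e^{-\beta}$ cannot substantially alter the history of the triple. The main step is to show that $\beta$ is integrable with respect to the flux. Between consecutive breakups $\log R$ grows by at most $\beta+\cO(1)$. The divergent integral $\int dR/R$ is thereby replaced by the mean of $\beta$.

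The general framework is the Poincar\'e surface method of Fleischer and Knauf \cite{FK}, and the picture of a messenger cluster is that of \cite{Sa,Kn}. Integrability of $\beta$ rests on the idea of Kac's recurrence formula \cite{Ka}. The relation between flux, phase volume and lifetime is also used in the statistical theory of three bodies \cite{Ko}, and integrable logarithmic bounds are a familiar hypothesis in the ergodic theory of maps with singularities \cite{KS}.

\medskip\noindent{\bf Content}\\
Section \ref{s2} fixes notation and reduces the theorem to two assertions. Section \ref{s3} treats three bodies under a weak external force. In Section \ref{s4} we analyze a single orbit without asymptotic velocity. Section \ref{s5} verifies the two assertions.

\section{Almost sure existence of asymptotic velocity}\label{s2}

\subsection{Notation and two comparison estimates}

We fix $(E,\ell)$, write $\Sigma$ and $\sigma$ without indices, and identify $\bR^2$ with $\mathbb C$. The constants $c,C>0$ and those implied by $\lesssim$, $\asymp$ and $\cO$ may depend on the masses, the couplings, $E$ and $\ell$, but never on the orbit. Three parameters are chosen in this order: $\Lambda$ large, $\vep$ small, $A$ large. The constants in this section, in Lemma \ref{fast} and in Sections \ref{s41} and \ref{s42} are independent of them.

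A cluster $C\subseteq\{1,2,3,4\}$ has mass $m_C$ and center of mass $q_C$. The {\em Jacobi vector} of two disjoint clusters is
\[
\big(m_Cm_{C'}/(m_C+m_{C'})\big)^{1/2}(q_C-q_{C'}).
\]
For a complete nested system of Jacobi vectors $y_j$, kinetic energy equals $\sum\frac12|\dot y_j|^2$ and angular momentum equals $\sum y_j\wedge\dot y_j$. For semiconvex functions a dot denotes the right derivative, and second derivatives are distributional.

\begin{lemma}[Comparison]\label{comp}\quad
\begin{enumerate}[(a)]
\item If a curve $z$ satisfies $|z|\ge r>0$ and $|\dot z-w|\le|w|/2$ on an interval, for a constant vector $w\ne0$, then $\int|z|^{-2}\,dt\le8/(r|w|)$.
\item Let $g>0$ be continuous with $\ddot g\ge-C_0g^{-2}$. If $w:=\dot g(t_0)>0$ and $g(t_0)w^2\ge8C_0$, then $\dot g\ge w/2$ at all later times.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The component $s$ of $z$ along $w$ grows at a rate of at least $|w|/2$, and $|z|\ge\max(r,|s|)$.

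(b) As long as $\dot g\ge w/2$, we have $\int C_0g^{-2}\,dt\le2C_0/(g(t_0)w)\le w/4$. Thus in fact $\dot g\ge3w/4$, and the bound persists.
\end{proof}

\subsection{Decompositions into two clusters}

For a {\em splitting} $\cC=\{C,C'\}$ of $\{1,2,3,4\}$ into two clusters, let $y_\cC$ be its Jacobi vector and $D_\cC$ the larger of the diameters of $C$ and $C'$. We measure the size of a configuration by
\[
f:=\max_\cC|y_\cC| .
\]
This is a homogeneous relative of the convex function of Graf \cite{Gr}.

\begin{lemma}[The size function]\label{size}
The function $f$ is comparable to the diameter of the configuration. For a maximizing splitting, particles in different clusters have distance $\gtrsim f$. Along every solution, $\ddot f\ge-Cf^{-2}$. Finally, for small $c_0>0$, a splitting with $D_\cC\le c_0f$ is the only maximizing one.
\end{lemma}
\begin{proof}
The first claim follows by splitting off single particles.

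Write $\sum m_i|q_i|^2=|y_\cC|^2+J_\cC$, with the internal moment of inertia $J_\cC\asymp D_\cC^2$. A maximizing splitting minimizes $J_\cC$, and we use the exchange argument of cluster analysis \cite{Ha}. If $|C|\ge2$, moving $i\in C$ to $C'$ changes $J_\cC$ by
\[
\frac{m_im_{C'}}{m_{C'}+m_i}|q_i-q_{C'}|^2-\frac{m_im_C}{m_C-m_i}|q_i-q_C|^2\ \ge\ 0 .
\]
Hence $|q_i-q_C|\le(1-c)|q_i-q_{C'}|$, and this also holds if $C=\{i\}$. So the Lipschitz function $a\mapsto|a-q_{C'}|-|a-q_C|$ is at least $cf$ at the particles of $C$. By symmetry it is at most $-cf$ at those of $C'$. This proves the second claim.

Locally $f$ is a maximum of finitely many smooth functions of time, and so it is semiconvex. At each time it is touched from below by a maximizing $|y_\cC|$, whose second derivative is at least $-|\ddot y_\cC|\ge-Cf^{-2}$. This gives the third claim. The last one follows since $D_\cC+D_{\cC'}\gtrsim f$ for $\cC\ne\cC'$.
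\end{proof}

We fix a small $c_0$ and call a splitting {\em narrow} if $D_\cC\le c_0f$. We also use the following form of von Zeipel's theorem, which holds for all potentials \eqref{Ham}.

\begin{theorem}[{\cite[Theorem 2.4.4]{Fl}}, see {\cite[Theorem 2.6]{Kn}}]\label{Zeipel}
If $x\in\NAV$, then $|q(t,x)|/t\to\infty$ as $t\nearrow T(x)$.
\end{theorem}

So for $x\in\NAV$ we have $f\to\infty$, and $u:=\dot f$ is unbounded above. Lemma \ref{comp}(b) now gives
\begin{equation}\label{u}
u\to\infty,\qquad u(t')\ge u(t)/2\quad(t'\ge t),\qquad\int_t^{T(x)}f^{-2}\,dt'\le1/f(t)
\end{equation}
for all {\em late} $t$. Here and below, late means sufficiently close to $T(x)$, depending on the orbit and on $\Lambda,\vep,A$.

\subsection{The wandering set}

We use the method of \cite{FK} with thickened surfaces, described by weights. In Section \ref{s5} we construct measurable functions $\chi_{R_*,V}:\Sigma\to[0,\infty)$, for $R_*,V\ge1$, with two properties.
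\begin{enumerate}[\bf({A}1)]
\item For every $x\in\NAV\cap\,\Sigma$ and every $V$, one has $\int_0^{T(x)}\chi_{R_*,V}(\Phi_tx)\,dt\ge\frac14$ for all large $R_*$.
\item $\int_\Sigma\chi_{R_*,V}\,d\sigma\lesssim V^{-3}$, uniformly in $R_*$.
\end{enumerate}

\begin{lemma}[Reduction]\label{reduction}
Assertions {\rm(A1)} and {\rm(A2)} imply the main theorem.
\end{lemma}
\begin{proof}
The set $\NAV\cap\,\Sigma$ is the union over $j\in\bN$ of the sets
\[
K_j:=\{x\in\NAV\cap\,\Sigma\mid f(x)\le j,\ \ f(\Phi_tx)>j\mbox{ for }j\le t<T(x)\}.
\]
No orbit spends more than time $j$ in $K_j$. By Fatou's lemma, Fubini's theorem and invariance of $\sigma$,
\[
\tfrac14\sigma(K_j)\le\liminf_{R_*\to\infty}\int_{K_j}\int_0^{T(x)}\chi_{R_*,V}(\Phi_tx)\,dt\,d\sigma
\le j\sup_{R_*}\int_\Sigma\chi_{R_*,V}\,d\sigma\lesssim jV^{-3}.
\]
Now let $V\to\infty$.
\end{proof}

\section{Three bodies under a weak force}\label{s3}

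In this section we consider the internal motion of three of the particles. Let $\xi$ be the Jacobi vector of a closest pair, and $z$ the Jacobi vector of that pair and the third particle. The diameter of the triple and both distances from the third particle are comparable to $|z|$. We set
\[
p:=\dot z\qquad\mbox{and}\qquad S:=|z|\,|p|^2,
\]
and write the internal energy as
\[
h=e+\tfrac12|p|^2-W(\xi,z),\qquad e:=\tfrac12|\dot\xi|^2-\kappa/|\xi| .
\]
Here $e$ is the energy of the pair, and $W=\cO(1/|z|)$ collects the two other interactions.

A motion is {\em $\eta$-forced} if the acceleration of each particle differs by at most $\eta$ from the one caused by the two others. Nothing else is assumed about the force. The motion is {\em weakly forced} if at each time this holds with $\eta$ equal to the inverse square of the diameter. In that case $|\ddot z|\lesssim|z|^{-2}$. Since $c_0$ is small, a triple in the four-body problem is weakly forced while its splitting is narrow.

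Rescaling by $\nu>0$ multiplies lengths by $\nu^2$ and times by $\nu^3$. It divides velocities by $\nu$, energies by $\nu^2$ and $\eta$ by $\nu^4$, and it preserves $S$. For a state with $h<0$ we set $\nu:=\sqrt{-2h}$. The rescaled state, which has energy $-\frac12$, is the {\em normalized state} $X$.

\subsection{Fast states}

If $h\le0$, then $|p|^2\lesssim1/|\xi|$, that is, $|\xi|\lesssim|z|/S$. So where $S\ge\Lambda/2$, the closest pair is unique and $S$ is continuous.

\begin{lemma}[Fast states]\label{fast}
Consider a weakly forced motion with $h\le0$ and $S(t_0)\ge\Lambda$. Set $w:=|p(t_0)|$.
\begin{enumerate}[(a)]
\item On an interval containing $t_0$ on which $S\ge\Lambda/2$, the closest pair does not change and $|p-p(t_0)|\lesssim w/\Lambda$.
\item If $\ip zp\ge0$ at $t_0$, these conclusions hold at all later times. Moreover, $|z|$ increases and $|z(t)|\gtrsim|z(t_0)|+w(t-t_0)$.
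\item If $S\ge\Lambda$ on $[t_0,t_1]$ and $S(t_1)\ge\frac76S(t_0)$, then $\ip zp>0$ at $t_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), as long as $|p-p(t_0)|\le w/2$ we have $|z|\gtrsim\Lambda/w^2$. Lemma \ref{comp}(a) gives $\int|\ddot z|\,dt\lesssim w/\Lambda$, and (a) follows by continuity. On the same interval
\[
\tfrac{d^2}{dt^2}\tfrac12|z|^2=|p|^2+\cO(1/|z|)\ge w^2/2 .
\]
In (b), $|z|$ therefore increases, and $S$ cannot drop to $\Lambda/2$. In (c), part (a) shows $|z(t_1)|>|z(t_0)|$, and $|z|^2$ is convex.
\end{proof}

Let $\lambda$ be the Liouville measure on the energy surface $\{h=-\frac12\}$. For a constant $c_1\in(0,1)$, which is specified in Lemma \ref{launch}, we define the set of {\em breakup states} and its flux measure by
\begin{equation}\label{G}
G:=\{h=-\tfrac12,\ \ 2\Lambda\le S\le3\Lambda,\ \ \ip zp>0,\ \ |p|\ge c_1\},\qquad d\mu:=\frac{|p|}{|z|}\,d\lambda .
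\end{equation}

\subsection{A binary and a distant particle}

Consider an unforced motion with
\begin{equation}\label{hier}
-1-c_1^{-2}\le e\le-\tfrac14,\qquad|z|\ge\Lambda,\qquad|p|\le2 .
\end{equation}
Then $\kappa>0$ and $|\xi|\le4\kappa$. We compare it with an $\eta$-forced motion in Levi-Civita variables $\xi=\zeta^2$, $dt=|\zeta|^2ds$, denoting $d/ds$ by a prime. Set $W_1(\xi,z):=W(\xi,z)-W(0,z)$ and $\tilde e:=e-W_1$. Both motions satisfy
\begin{align*}
2\zeta''&=(\tilde e+W_1)\zeta+|\zeta|^2\bar\zeta\,\nabla_\xi W_1+\cO(\eta),&z'&=|\zeta|^2p,\\
\tilde e'&=-|\zeta|^2\ip{\nabla_zW_1}p+\cO(\eta),&p'&=|\zeta|^2\nabla_zW+\cO(\eta),
\end{align*}
without error terms for the unforced one. These equations also continue the unforced motion through binary collisions. The derivatives $\partial_\xi^a\partial_z^bW_1$ are $\cO(|z|^{-2-|b|})$.

We have $2|\zeta'|^2+|e||\zeta|^2=\kappa$, and $\zeta''$ is bounded. Hence
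\begin{equation}\label{clock}
\int|\zeta|^2\,ds\asymp1\quad\mbox{on every $s$-interval of length one.}
\end{equation}
Let $\delta$ denote the difference of the two motions at equal values of $s$. With $e$ and $z$ taken along the unforced motion, set
\[
d_\zeta:=\big(|\delta\zeta'|^2+\tfrac12|e||\delta\zeta|^2\big)^{1/2},\qquad
d_e:=|\delta\tilde e|,\qquad d_z:=|\delta z|,\qquad d_p:=|\delta p|,
\]
and $d_0:=d_\zeta+d_z/|z|$. We subtract the equations. The oscillator term cancels in the derivative of $d_\zeta$, and $e'=\cO(|z|^{-2})$. So, as long as $d_0+d_e+d_p$ is below a small constant,
\begin{equation}\label{errors}
\begin{aligned}
d_\zeta'&\lesssim d_e+|z|^{-2}d_0+\eta,&\qquad d_z'&\lesssim d_p+|p|\,d_\zeta,\\
d_e'&\lesssim|z|^{-3}(d_0+d_p)+\eta,&d_p'&\lesssim|z|^{-2}d_0+\eta .
\end{aligned}
\end{equation}

By Lemma \ref{fast}(b), whose proof is unaffected by binary collisions, $p$ converges along the unforced motion starting at $X\in G$. The limit $p_\infty(X)$ is a measurable function of $X$, and $|p_\infty(X)|\asymp|p|$.

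\begin{lemma}[The outgoing velocity]\label{out}
Consider an $\eta$-forced motion on $[0,\tau]$ whose initial state has energy $-\nu^2/2$ and normalized state $X\in G$. Set $w:=|p(0)|$. If $\tau\ge w^{-3}$ and $\eta\tau^2w^2$ is below a small constant, then
\[
|p(\tau)-\nu p_\infty(X)|\lesssim\eta\tau+\frac1{w^2\tau}.
\]
\end{lemma}
\begin{proof}
The statement is scale invariant, so assume $w=1$. The unforced motion with the same initial state satisfies \eqref{hier}. By \eqref{clock}, $|z|\asymp1+t\asymp\hat s:=1+s$.

Let $M(s):=\sup_{[0,s]}d_0$. All errors vanish initially, and \eqref{errors} gives in turn
\[
d_p\lesssim\int_0^s\hat s^{-2}M+\eta\hat s,\qquad
d_e\lesssim\int_0^s\hat s^{-3}M+\eta\hat s,\qquad
M\lesssim\hat s\int_0^s\hat s^{-3}M+\eta\hat s^2 .
\]
Gronwall's inequality for $M/\hat s$, with the integrable kernel $\hat s^{-2}$, yields $M\lesssim\eta\hat s^2$. Hence $d_p+d_e\lesssim\eta\hat s$. So the errors stay small until the forced motion reaches time $\tau$, which happens for $\hat s\asymp\tau$. At that value of $s$, the unforced $p$ is within $\cO(1/\tau)$ of its limit.
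\end{proof}

\subsection{Integrability of the sensitivity}

The next result says that a breakup can be traced back to the arrival of a particle, whatever the external force, provided that the force is below a threshold $e^{-\beta}$ with integrable $\beta$.

\begin{prop}[Sensitivity of three-body scattering]\label{Kac}
There is a measurable function $\beta:G\to[1,\infty]$ with
\[
\int_G\beta\,d\mu<\infty
\]
and the following property. Let $X\in G$ with $B:=e^{\beta(X)}<\infty$. Consider a motion on $[-B,0]$ that has state $X$ at time $0$ and is $B^{-1}$-forced whenever its diameter is at most $B$. Then there is a time $t^-\in[-B,0]$ such that the diameter is at most $B$ on $[t^-,0]$, and
\[
S\ge\Lambda,\qquad\ip zp<0,\qquad|p|\ge B^{-1}\qquad\mbox{at time }t^- .
\]
\end{prop}

\begin{proof}
On $\{h=-\frac12\}$ we have $|\xi|\lesssim\min(1,|z|)$. Let $\Omega:=\{h=-\frac12,\ S\le4\Lambda\}$. Fix $\rho$ so large that $|z|<\rho$ on $G$, and that on $\Omega\cap\{|z|\ge\rho\}$ the closest pair is unique and \eqref{hier} holds. As the growth rate of errors we use
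\[
\gamma:=|\xi|^{-3/2}\quad\mbox{if }|z|\le4\rho,\qquad\qquad\gamma:=|z|^{-3/2}\quad\mbox{if }|z|>4\rho .
\]
Note that $\gamma\gtrsim|z|^{-3/2}$ everywhere. For $X\in G$, follow the unforced motion backward until $S$ first equals $4\Lambda$. If this never happens, follow it as long as it exists. Let $I(X)$ be the time integral of $\gamma$ over this arc, and set
\[
m(X):=1+I(X)+\log^+(1/|\xi(X)|).
\]

\smallskip\noindent
{\em 1.\ The function $m$ is integrable.}
Integrating out $\dot\xi\in\bR^2$ shows that, for each choice of the closest pair, the image of $\lambda$ in the variables $(\xi,z,p)$ is at most $2\pi$ times Lebesgue measure. In $\Omega$, the variable $p$ ranges over a disk of area $\cO(1/|z|)$. Therefore
\begin{equation}\label{gamma}
\int_\Omega\gamma\,d\lambda\lesssim\int_{|z|\le4\rho}|z|^{-1/2}\,d^2z+\int_{|z|>4\rho}|z|^{-5/2}\,d^2z<\infty .
\end{equation}
On $G$ we have $|p|/|z|\asymp|z|^{-3/2}$, so in the same way
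\[
\int_G|\xi|^{-1}\,d\mu\lesssim\int_{|z|\le\rho}|z|^{-3/2}\,d^2z<\infty .
\]
This takes care of the first and last terms of $m$.

By Lemma \ref{fast}(b), the speeds $|p|$ at all times that one orbit spends in $G$ are comparable to a single number $w$. These times lie in an interval of length $\cO(w^{-3})$, and at them $|p|/|z|\asymp w^3$. So the time integral of $1_G\,|p|/|z|$ along any orbit is $\cO(1)$. For the three-body flow $\Psi_t$, invariance of $\lambda$ now gives
\[
\int_GI\,d\mu\le\int_\Omega\gamma(Y)\int\Big(1_G\frac{|p|}{|z|}\Big)(\Psi_tY)\,dt\;d\lambda(Y)\lesssim\int_\Omega\gamma\,d\lambda<\infty .
\]

From now on we reverse time, so that the arc starts at $X$ and runs forward.

\smallskip\noindent
{\em 2.\ Almost every arc reaches $S=4\Lambda$.}
If the arc stays in $\Omega$ for infinite time, then $|z|\lesssim1+t^{2/3}$ and thus $I=\infty$.

If it ends in a singularity, then $z$ is bounded and the minimal distance $r\asymp|\xi|$ has lower limit zero. As $|\dot r|\lesssim r^{-1/2}$, we get $\int|\xi|^{-3/2}\,dt=\infty$. Step 1 also applies with $|\xi|^{-3/2}1_{\{|z|\le j\}}$ in place of $\gamma$, for each $j\in\bN$.

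So both alternatives occur only on a null set, on which we put $\beta:=\infty$. For all other $X$, let $t_*$ be the duration of the arc. Since $|\frac d{dt}\log|z||\lesssim\gamma$ for $|z|\ge\rho$,
\begin{equation}\label{apriori}
\max|z|\le e^{Cm}\qquad\mbox{and}\qquad t_*\lesssim I\max|z|^{3/2}\le e^{Cm}.
\end{equation}

\smallskip\noindent
{\em 3.\ Subdivision of the arc.}
Consider a component of $\{t\in[0,t_*]:|z|>\rho\}$ in which $|z|$ exceeds $4\rho$. We cut out of it one subinterval, called an {\em excursion}. It begins during the first passage from $|z|=\rho$ to $|z|=2\rho$, at a time with $|\xi|\asymp1$. Such a time exists by \eqref{clock}, as $\rho$ is large. If the component contains $t_*$, the excursion ends at $t_*$. Otherwise it ends at a time with $|\xi|\asymp1$ during the last passage from $2\rho$ to $\rho$.

The complementary intervals are the {\em core pieces}, and on them $|z|\le4\rho$. Each excursion contributes $\gtrsim1$ to $I$, so there are $\cO(m)$ pieces in all. A core piece starts at $X$ or with $r\asymp1$, and on it $|\frac d{dt}\log r|\lesssim\gamma$. Hence $r\ge e^{-Cm}$ on all core pieces.

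\smallskip\noindent
{\em 4.\ Comparison with an $\eta$-forced motion.}
On a core piece we compare the two motions at equal times after the beginning of the piece. Let $\delta q$ be the difference of the internal configurations, and set
\[
\cE:=r^{-1}|\delta q|+r^{1/2}|\delta\dot q| .
\]
While $\cE$ is small, $|\delta\ddot q|\lesssim r^{-3}|\delta q|+\eta$, and so $\dot\cE\lesssim\gamma\,\cE+\eta$.

On an excursion we compare them at equal values of $s$, and set
\[
\cE:=d_0+|z|^{3/2}d_e+|z|^{1/2}d_p .
\]
Here $|p|\lesssim|z|^{-1/2}$. So while $\cE$ is small, \eqref{errors} gives
\[
\cE'\lesssim|z|^{-3/2}\cE+\eta|z|^{3/2}.
\]
By \eqref{clock}, $\int|z|^{-3/2}\,ds\lesssim1+\int\gamma\,dt$ over the excursion.

At a junction of two pieces, $|\xi|\asymp|z|\asymp1$ and the velocities are bounded. So both versions of $\cE$ are comparable to the Euclidean distance of the states, and each junction costs a constant factor. The clocks of the two motions need not agree there. This is harmless, since we only use a bound on the force.

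Initially $\cE=0$. Gronwall's inequality and \eqref{apriori} therefore give $\cE\le\eta e^{Cm}$ along the whole arc, provided that this number is small. By \eqref{clock}, the forced motion needs a time of at most $e^{Cm}$ for this, and its diameter stays below $e^{Cm}$.

\smallskip\noindent
{\em 5.\ Conclusion.}
Put $\beta:=C'm$ with $C'$ large, and $\eta:=e^{-\beta}$. By Steps 3 and 4, the forced motion is weakly forced and has $h<0$ during the comparison. Its duration and its diameter are less than $e^\beta$. It ends with $S\ge\frac72\Lambda$ and $|p|\ge e^{-\beta}$. It started with $S\le3\Lambda$, so Lemma \ref{fast}(c), applied from the last time with $S=3\Lambda$, gives $\ip zp>0$ at the end. Reversing time again proves the claim.
\end{proof}

\begin{remark}[Long excursions]
The set $\Omega$ has infinite volume. So a Gronwall estimate with a rate bounded below would not suffice in Step 1. What makes \eqref{gamma} finite is that during an excursion errors grow at the frequency $|z|^{-3/2}$ of the outer motion, however often the binary revolves.\hfill$\Diamond$
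\end{remark}

\section{Dynamics}\label{s4}

Throughout this section $x\in\NAV\cap\,\Sigma$ is fixed, and all times are late. The kinetic energy is at least $u^2/2$. By conservation of energy, the Jacobi vector $\xi$ of a closest pair of the four particles thus satisfies
\begin{equation}\label{binary}
|\xi|\lesssim u^{-2},\qquad|\dot\xi|^2\lesssim1/|\xi|,\qquad|\xi\wedge\dot\xi|\lesssim1 .
\end{equation}

\subsection{Encounters and flights}\label{s41}

\begin{definition}
A time is an {\bf encounter} if at least two different pairs have distance at most $A/u^2$. A {\bf flight} is the closure, in $[0,T(x))$, of a maximal interval without encounters.
\end{definition}

At an encounter there is a narrow splitting, which we call its {\em type}. It consists of a triple and a single particle, or of two pairs. Near such a configuration $f$ is smooth. So the encounters form a closed set, on which the type is locally constant.

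During a flight, \eqref{binary} shows that one fixed pair, the {\em binary}, is much closer than all others. So there are three clusters $C_1,C_2,C_3$, namely the binary and two single particles in some order. Their centers $Q_1,Q_2,Q_3$ have mutual distances $\gtrsim A/u^2$. Let
\[
v(t):=\Big(\sum_im_{C_i}|\dot Q_i|^2\Big)^{1/2}.
\]
A maximizing splitting does not separate the binary, and so $u\le v(t)$.

\begin{lemma}[Flights are nearly straight]\label{flight}
For each flight there is a number $v$ such that $v(t)\asymp v$ and the velocities $\dot Q_i$ vary by $\cO(\vep v)$. If the flight begins with an encounter at time $t_0$, then
\begin{equation}\label{growth}
f(t)\gtrsim f(t_0)+v\,(t-t_0).
\end{equation}
\end{lemma}
\begin{proof}
Call two clusters {\em slow} at time $t$ if their relative speed is less than $\vep v(t)$. At most one of the three pairs of clusters is slow at a given time.

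Suppose that at some time none is slow, and let $v$ be the value of $v(t)$ at that time. As long as the relative velocities change by at most $\vep v/2$, all distances between centers are $\gtrsim A/v^2$. Lemma \ref{comp}(a) then bounds $\int|\ddot Q_i|\,dt$ by $\cO(v/(\vep A))$. For $A$ large, this bound extends to the whole flight by continuity.

Otherwise one and the same pair, say $C_1,C_2$, is slow throughout. Let $y$ be the Jacobi vector of $C_1\cup C_2$ and $C_3$, and let $v:=|\dot y|$ at some time. Up to errors $\cO(\vep|\dot y|)$, the velocities $\dot Q_1-\dot Q_3$ and $\dot Q_2-\dot Q_3$ equal a fixed multiple of $\dot y$. Moreover $|\ddot y|\lesssim|Q_1-Q_3|^{-2}+|Q_2-Q_3|^{-2}$. The same argument shows that $\dot y$ varies by $\cO(v/A)$.

At an initial encounter, two centers have distance at most one, and the Jacobi vector $y$ of the type satisfies $\ip y{\dot y}=fu>0$. So in the mass metric, $Q=(Q_1,Q_2,Q_3)$ satisfies $\ip Q{\dot Q}\ge-Cv\ge-\frac12|Q||\dot Q|$ at $t_0$. Since $f\asymp|Q|$, this gives \eqref{growth}.
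\end{proof}

\begin{lemma}[Episodes]\label{episodes}
There are times $a_1\le b_1<a_2\le b_2<\cdots$ converging to $T(x)$, and splittings $\cC_k\ne\cC_{k+1}$, with the following properties. The times $a_k$ and $b_k$ are encounters of type $\cC_k$, the interval $[b_k,a_{k+1}]$ is a flight, and $D_{\cC_k}\lesssim\vep f$ on $[a_k,b_k]$.
\end{lemma}
\begin{proof}
On a flight $u$ is bounded. So there are arbitrarily late encounters.

Consider a flight between two encounters of the same type $\cC=\{C_1\cup C_2,C_3\}$. As $|Q_1-Q_2|\le1$ at both ends, Lemma \ref{flight} gives $|Q_1-Q_2|\lesssim1+\vep v(t-t_0)\lesssim\vep f$. So $D_\cC\lesssim\vep f$ on that flight.

If the type were eventually constant, we would thus have $f=|y_\cC|$ and $|\ddot y_\cC|\lesssim f^{-2}$ at all late times. By \eqref{u} the latter is integrable, contradicting $u\to\infty$. So the type changes infinitely often, though only finitely often in each compact interval. We let $[a_k,b_k]$ span the maximal runs of encounters of one type.
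\end{proof}

We call $[a_k,b_k]$ the $k$-th {\em episode} and $[b_k,a_{k+1}]$ the $k$-th {\em transfer}. We write $v_k$ for the number $v$ of that transfer. A {\em triple episode} is one whose type contains a triple. The three clusters of a transfer can be merged into two pairs in only one way. So of any two consecutive episodes at least one is a triple episode.

\subsection{Motion of the messenger}\label{s42}

In the $k$-th transfer we number the clusters so that
\[
\cC_k=\{C_1\cup C_2,C_3\}\qquad\mbox{and}\qquad\cC_{k+1}=\{C_1,C_2\cup C_3\}.
\]
So $C_2$ is the messenger, in the terminology of \cite{Kn}.

\begin{lemma}[Transfers]\label{transfer}
Set $v:=v_k$ and $t':=t-b_k$.
\begin{enumerate}[(a)]
\item Throughout the transfer, $|\dot Q_1-\dot Q_2|\asymp v$ and
\[
|Q_1-Q_2|\ge cvt'-1,\qquad|Q_1-Q_3|\gtrsim f(b_k)+vt',\qquad|Q_2-Q_3|\lesssim f(b_k)+\vep vt' .
\]
\item At time $b_k$ we have $\frac d{dt}|Q_2-Q_3|\le C\vep v$.
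\item At time $a_{k+1}$ we have $\frac d{dt}|Q_1-Q_j|\gtrsim v$ for $j=2,3$, and $u\gtrsim v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau:=a_{k+1}-b_k$, $\Delta_-:=(Q_2-Q_3)(b_k)$ and $\Delta_+:=(Q_1-Q_2)(a_{k+1})$. Denote the directions of these vectors by $\hat\Delta_\pm$. Then $|\Delta_-|\asymp f(b_k)$, and $|\Delta_+|\asymp f(a_{k+1})\asymp v\tau$ by \eqref{growth}. We have $|Q_1-Q_2|\le1$ at the start and $|Q_2-Q_3|\le1$ at the end. So Lemma \ref{flight} gives
\begin{equation}\label{velocities}
\dot Q_1-\dot Q_2=\Delta_+/\tau+\cO(\vep v),\qquad\dot Q_2-\dot Q_3=-\Delta_-/\tau+\cO(\vep v).
\end{equation}
This proves (b), and all of (a) except the bound on $Q_1-Q_3$.

With $\theta:=m_{C_1}/m_{C_1\cup C_2}<1$, the velocity of $C_1\cup C_2$ relative to $C_3$ is $(\theta\Delta_+-\Delta_-)/\tau+\cO(\vep v)$. Hence $u(b_k)>0$ implies
\[
|\Delta_-|\le\theta\ip{\hat\Delta_-}{\Delta_+}+C\vep|\Delta_+| .
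\]
It follows that $|\Delta_-|\le(1-c)|\Delta_+|$ and $\ip{\hat\Delta_-}{\hat\Delta_+}\ge-C\vep$. The remaining bound in (a) now follows from
\[
Q_1-Q_3=(1-t'/\tau)\Delta_-+(t'/\tau)\Delta_++\cO(1+\vep vt').
\]
Finally, \eqref{velocities} gives $\ip{\hat\Delta_+}{\dot Q_1-\dot Q_j}\gtrsim v$ for $j=2,3$. This implies (c).
\end{proof}

We record two consequences. First, by (a), \eqref{growth} and Lemma \ref{episodes},
\begin{equation}\label{D}
D_{\cC_k}\le Cf(b_{k-1})+C\vep f\qquad\mbox{on }[b_{k-1},b_k].
\end{equation}
Second, let $y:=y_{\cC_k}$. By \eqref{u}, $\dot y$ changes by $o(1)$ during the $k$-th episode. By (c), $|\dot y|\lesssim v_{k-1}\lesssim u$ at its beginning. So $|\dot y|\asymp u$ throughout the episode.

Whenever the splitting of a triple is narrow, the triple has energy $h=E-\frac12|\dot y|^2+\cO(1/f)<0$. In a triple episode we thus have
\begin{equation}\label{nu}
\nu=\sqrt{-2h}\ \asymp\ |\dot y|\ \asymp\ u\ \lesssim\ v_k .
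\end{equation}

\begin{lemma}[Breakup of a triple]\label{launch}
For a suitable constant $c_1$ in \eqref{G}, every late triple episode contains an interval $J_k$ with
\[
\int_{J_k}\frac{|p|}{|z|}\,dt\ge\frac14 ,
\]
at all times $t_0$ of which the normalized state of the triple lies in $G$. Moreover, $|p(t_0)|\asymp v_k$, $b_k-t_0\lesssim1/v_k$ and $f(b_k)-f(t_0)\lesssim1$.
\end{lemma}
\begin{proof}
Suppose that $S>\Lambda$ throughout the episode. By Lemma \ref{fast}(a), the two adjacent transfers then have the same clusters, and the velocities of these clusters change by $\cO(v_{k-1}/\Lambda)$ during the episode. So $v_k\asymp v_{k-1}$, and $|p|\asymp v_k$ by Lemma \ref{transfer}(a). As $|z|\lesssim1$ at both ends, the episode lasts for a time $\cO(1/v_k)$, and the centers move by $\cO(1)$.

By Lemma \ref{transfer}(c), both clusters in the triple recede from the fourth particle at a rate $\gtrsim v_k$ at time $a_k$. By Lemma \ref{transfer}(b), one of them does so at a rate of at most $C\vep v_k$ at time $b_k$. For small $\vep$ and $1/\Lambda$ this is impossible.

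So $S\le\Lambda$ at some time of the episode. At time $b_k$ we have $|z|\gtrsim A/u^2$ and $|p|\asymp v_k\gtrsim u$, so that $S>3\Lambda$ for $A$ large. After the last time with $S\le\Lambda$, Lemma \ref{fast}(a) shows that $p$ is constant up to a relative error $\cO(1/\Lambda)$. In particular $|p|\asymp v_k$ there, and $|p|\ge c_1\nu$ by \eqref{nu}. This defines $c_1$.

Let $J_k$ be a subinterval of this final stretch in which $S$ passes through $[2\Lambda,3\Lambda]$. On it $\ip zp>0$ by Lemma \ref{fast}(c), and $\log|z|$ increases by $\log\frac32-\cO(1/\Lambda)\ge\frac14$. The last two bounds follow from $|z|\lesssim1$ on $[t_0,b_k]$ and from $u\lesssim v_k$.
\end{proof}

\subsection{The direction of a breakup}

At a time $t_0\in J_k$ we write $y=Re^{i\varphi}$, so that $R=f(t_0)$. We denote the normalized state of the triple by $X\in G$, and the argument of $p_\infty(X)$ by $\psi(X)$. The messenger has to reach the fourth particle. This restricts $\varphi$ to a small set determined by $X$, no matter how slowly the messenger catches up.

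\begin{lemma}[Aiming]\label{aim}
At every time $t_0\in J_k$ we have $|\sin(\varphi-\psi(X))|\lesssim1/(R\nu)$.
\end{lemma}
\begin{proof}
Let $w:=|p(t_0)|\asymp v_k$ and $t_1:=t_0+c_2R/w$, for a small constant $c_2$. By Lemma \ref{fast}(b), \eqref{nu} and continuity, $\cC_k$ stays narrow on $[t_0,t_1]$. On that interval $|p|\asymp w$, $|\dot y|\lesssim w$, $|y|\asymp R$ and $|z|\lesssim c_2R$. The time $t_1$ lies in the $k$-th transfer, and $t_1-b_k\gtrsim R/w$.

The triple is $\cO(R^{-2})$-forced on $[t_0,t_1]$. So for small $c_2$, Lemma \ref{out} gives
\begin{equation}\label{pinf}
p(t_1)=\nu p_\infty(X)+\cO\big(1/(Rw)\big).
\end{equation}
We now show that three angular momenta are bounded at time $t_1$.

\smallskip\noindent
{\em 1.\ The triple.}
At $t_0$ we have $|z\wedge p|\le S/w\lesssim1$. The external torque on the triple is $\cO(1/R)$, and it acts for a time $\cO(R/w)$. With \eqref{binary} and $L=\ell$ we obtain
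\begin{equation}\label{LL}
z\wedge p=\cO(1)\qquad\mbox{and}\qquad y\wedge\dot y=\cO(1)\qquad\mbox{on }[t_0,t_1].
\end{equation}

\smallskip\noindent
{\em 2.\ Messenger and target.}
Let $\tilde z$ be the Jacobi vector of $C_2$ and $C_3$, and $t':=t-b_k$. At time $a_{k+1}$ we have $|\tilde z|\lesssim u^{-2}$ and $|\dot{\tilde z}|\lesssim v_k\lesssim u$. So the internal angular momentum of $C_2\cup C_3$ is $\cO(1)$ at that time.

By Lemma \ref{transfer}(a), on $[t_1,a_{k+1}]$ the cluster $C_1$ has distance $\gtrsim R+wt'\gtrsim|\tilde z|$ from both others. So $g:=|\tilde z|$ satisfies $\ddot g\ge-Cg^{-2}$. Whenever $g>g(a_{k+1})$, we must have $\dot g\le Cg^{-1/2}$, since otherwise Lemma \ref{comp}(b) would make $g$ increase until $a_{k+1}$. Hence $g\lesssim R+t'^{\,2/3}$. The total torque on $C_2\cup C_3$ is therefore at most a constant times
\[
\int_0^\infty\frac{R+t'^{\,2/3}}{(R+wt')^2}\,dt'\lesssim1 .
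\]
Using \eqref{binary} again, $\tilde z\wedge\dot{\tilde z}=\cO(1)$ at time $t_1$.

\smallskip\noindent
{\em 3.\ Conclusion.}
We have $\tilde z=\alpha z+\alpha'y$, with nonzero coefficients that depend only on the masses. So Step 2 and \eqref{LL} give $z\wedge\dot y+y\wedge p=\cO(1)$ at time $t_1$.

Write $z=\tau p+z^\perp$ at that time, with $z^\perp\perp p$. Then $|\tau|\lesssim c_2R/w$, and $|z^\perp|\lesssim1/w$ by \eqref{LL}. Thus
\[
(y-\tau\dot y)\wedge p=\cO(1)\qquad\mbox{at time }t_1 .
\]
On $[t_0,t_1]$ we have $\ddot y=\cO(R^{-2})$, and $\dot y(t_0)=u(t_0)e^{i\varphi}+\cO(1/R)$ by \eqref{LL}. For small $c_2$ this gives
\[
(y-\tau\dot y)(t_1)=R'e^{i\varphi}+\cO(1/w)\qquad\mbox{with }R/2\le R'\le2R .
\]
With \eqref{pinf} we get $Rw\,|\sin(\varphi-\psi(X))|\lesssim1$. The claim follows since $w\gtrsim\nu$.
\end{proof}

\subsection{Growth between two breakups}

\begin{lemma}[Expansion factor]\label{back}\quad
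\begin{enumerate}[(a)]
\item If $\cC_k$ consists of two pairs, then $f(b_k)\lesssim f(b_{k-1})$.
\item If $\cC_k$ contains a triple, then $R\lesssim e^{\beta(X)}f(b_{k-1})$ at every time $t_0\in J_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts rest on the following observation. Let $\cC_k$ be narrow at a time $t^-\in(b_{k-1},b_k]$, and let $\vartheta\in(0,1]$. Suppose that, going backward from $t^-$,
\begin{equation}\label{opens}
D_{\cC_k}(t)\ge c\,\vartheta\,u(t^-)\,(t^--t)-C\qquad\mbox{as long as $\cC_k$ is narrow.}
\end{equation}
We claim that $f(t^-)\lesssim f(b_{k-1})/\vartheta$.

Indeed, $\cC_k$ is not narrow at $b_{k-1}$. So going backward we reach a first time $t>b_{k-1}$ with $D_{\cC_k}=c_0f$. By \eqref{D} we have $f(t)\lesssim f(b_{k-1})$, since $\vep$ is small. By \eqref{u} and \eqref{opens},
\[
f(t^-)\le f(t)+2u(t^-)(t^--t)\lesssim f(t)/\vartheta .
\]

\smallskip\noindent
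(a) Here the clusters $C_1,C_2$ of the $k$-th transfer are single particles. Let $z$ be their Jacobi vector, $e=\frac12|\dot z|^2-\kappa/|z|$ their energy, and $w:=|\dot z(b_k)|\gtrsim u(b_k)$. As $|z(b_k)|\gtrsim A/u^2$ with $A$ large, $e(b_k)\in[w^2/4,3w^2/4]$.

We go backward while $\cC_k$ is narrow and $e\in[w^2/8,w^2]$. Then
\[
\tfrac d{dt}\ip z{\dot z}=e+\tfrac12|\dot z|^2+\cO(1/f)\ge\tfrac1{16}w^2+\tfrac12|\dot z|^2 .
\]
So the times with $|z|\le1$ form an interval. On it $|\ip z{\dot z}|\lesssim w$, and the last inequality gives $\int|\dot z|\,dt\lesssim1$. Outside of it $|\dot z|\lesssim w$. Since $|\dot e|\lesssim|\dot z|f^{-2}$, \eqref{u} shows that $e$ changes by $o(w)$. So the condition on $e$ persists. Integrating the inequality twice yields \eqref{opens} with $t^-=b_k$ and $\vartheta=1$.

\smallskip\noindent
(b) Let $B:=e^{\beta(X)}$. We may assume $B\le R$, since otherwise there is nothing to prove. By \eqref{u} and \eqref{nu}, $f\ge R-CB\nu^{-2}\ge R/2$ on $[t_0-B\nu^{-3},t_0]$. In particular all these times are late.

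If at one of them the triple has diameter at most $B\nu^{-2}$, then $\cC_k$ is narrow and the triple is $\cO(R^{-2})$-forced. After rescaling by $\nu$, the force is $\cO(R^{-2}\nu^{-4})$, which is less than $B^{-1}$.

So Proposition \ref{Kac} applies. It provides a time $t^-\le t_0$ with $f(t^-)\ge R/2$, at which
\[
S\ge\Lambda,\qquad\ip zp<0,\qquad|p|\ge\nu/B .
\]
The splitting $\cC_k$ is narrow on $[t^-,t_0]$, and so $t^->b_{k-1}$. As $u(t^-)\lesssim\nu$, Lemma \ref{fast}(b) in reversed time gives \eqref{opens} with $\vartheta=1/B$.
\end{proof}

\section{Applicability of the Poincar\'e surface method}\label{s5}

For each of the four triples we describe a point of $\Sigma$ by the internal state of the triple and by the Jacobi vector $y=Re^{i\varphi}$ of the corresponding splitting. If $h<0$, the internal state is given by $\nu$ and $X$. For a small constant $c_3$ and a large constant $C_3$, let $\cH_{R_*,V}\subseteq\Sigma$ be the set on which $h<0$ and
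\begin{equation}\label{H}
\begin{gathered}
X\in G,\qquad\nu\ge V,\qquad\dot R\ge c_3\nu,\\
R_*\le R\le C_3e^{\beta(X)}R_*,\qquad|\sin(\varphi-\psi(X))|\le\frac{C_3}{R\nu}.
\end{gathered}
\end{equation}
We define $\chi_{R_*,V}$ as the sum over the four triples of $\frac{|p|}{|z|}1_{\cH_{R_*,V}}$.

\subsection{Proof of assertion (A1)}

Let $x\in\NAV\cap\,\Sigma$ and $V\ge1$. For large $R_*$, let $k$ be the first triple episode with $f(b_k)\ge2R_*$. Then $k\to\infty$ as $R_*\to\infty$. The preceding triple episode has index $k-1$ or $k-2$, and it ends with $f<2R_*$. Using Lemma \ref{back}(a) in the second case, we get $f(b_{k-1})\lesssim R_*$.

We check the conditions \eqref{H} at the times in $J_k$.
\begin{itemize}
\item $X\in G$ and $R\ge R_*$ hold by Lemma \ref{launch}.
\item $\nu\ge V$ and $\dot R=u\ge c_3\nu$ hold by \eqref{u} and \eqref{nu}.
\item $R\le C_3e^{\beta(X)}R_*$ holds by Lemma \ref{back}(b).
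\item The condition on $\varphi$ is Lemma \ref{aim}.
\end{itemize}
The constants do not depend on $x$. Now (A1) follows from the integral bound in Lemma \ref{launch}.\hfill$\Box$

\subsection{Proof of assertion (A2)}

The momenta conjugate to $R$ and $\varphi$ are $\dot R$ and $y\wedge\dot y$. The Jacobian of $(H,L)$ with respect to these two momenta equals $\dot R$. So on the part of $\Sigma$ where $\dot R>0$, the internal state, $R$ and $\varphi$ are coordinates, and $\sigma$ has density $1/\dot R$ in them.

Passing from $X$ to the actual internal state multiplies the eight-dimensional phase volume by $\nu^{-4}$ and the energy by $\nu^2$. Since $|dh|=\nu\,d\nu$, the volume element of the internal states is $\nu^{-5}\,d\nu\,d\lambda(X)$. The weight $|p|/|z|$ is $\nu^3$ times its value at $X$. So on $\cH_{R_*,V}$,
\[
\frac{|p|}{|z|}\,d\sigma\lesssim\nu^{-3}\,d\nu\,d\mu(X)\,dR\,d\varphi .
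\]
For given $X$, $\nu$ and $R$, the angles $\varphi$ allowed by \eqref{H} have measure $\cO(1/(R\nu))$. Therefore
\[
\int_{\cH_{R_*,V}}\frac{|p|}{|z|}\,d\sigma
\lesssim\int_V^\infty\frac{d\nu}{\nu^4}\int_G\int_{R_*}^{C_3e^{\beta(X)}R_*}\frac{dR}R\,d\mu(X)
\lesssim V^{-3}\int_G\beta\,d\mu .
\]
The last integral is finite by Proposition \ref{Kac}, and it does not depend on $R_*$. This proves (A2). By Lemma \ref{reduction}, the main theorem follows.\hfill$\Box$

\begin{remark}[Five bodies]\label{rem:five}
The argument removes a logarithmic divergence and no more. For five bodies in $\bR^3$, a formal count of the same kind produces $dR$ in place of $dR/R$. To proceed in the same way one would need an exponential moment of the sensitivity $\beta$, whereas Kac's formula only controls its mean. We have no such estimate, and we do not prove almost sure existence of asymptotic velocities in that case.\hfill$\Diamond$
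\end{remark}

\end{document}
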